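\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\bf Dimension reduction for planar graphs in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $n$-vertex planar metric embeds into $\ell_1^k$ with distortion $D$ and $k=O(n^{O(1/D^2)}\log n)$, for every $D\ge C\log\log n$. The exponent matches the lower bound of Brinkman and Charikar. In particular, the worst distortion of a planar metric in $\ell_1^k$ is $\Theta(\sqrt{\log n/\log k})$ whenever $(\log n)^2\le k\le n^{1/(\log\log n)^2}$. Such a tradeoff was previously known for series-parallel graphs. The result combines the recent embedding of planar graphs into $L_1$ with a new dimension reduction theorem, which applies to every $L_1$ embedding of a graph with an excluded minor.
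\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Consider a connected graph $G=(V,E)$ on $n$ vertices with positive edge lengths, and let $d_G$ be its shortest-path metric. When $G$ is planar, we call $(V,d_G)$ a \emph{planar metric}. A map $f$ from $V$ to a normed space is a \emph{$D$-embedding}, or has \emph{distortion} at most $D$, if after rescaling,
$$
\frac{d_G(x,y)}{D}\le\|f(x)-f(y)\|\le d_G(x,y)\qquad\text{for all }x,y\in V.
$$
By the triangle inequality, the upper bound needs to be checked only on edges.

Write $\ell_1^k$ for $(\R^k,\|\cdot\|_1)$. This paper concerns the least $k=k(n,D)$ for which every $n$-vertex planar metric has a $D$-embedding into $\ell_1^k$.

\subsection{Dimension reduction in $\ell_1$}

Any $n$ points of a Hilbert space embed with constant distortion into $O(\log n)$ Euclidean dimensions \cite{JL84}. Lee, de Mesmay, and Moharrami \cite{LMM11} proved the analogous statement in $\ell_1$ for tree metrics. It fails as soon as the treewidth is two. Brinkman and Charikar \cite{BC05} showed that the diamond graphs, which are planar and embed into $L_1$ with bounded distortion, require
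\begin{equation}\label{eq:BC}
k\ge n^{\Omega(1/D^2)}.
\end{equation}
Lee and Naor \cite{LN04} gave a short geometric proof.

The published upper bounds for general $n$-point subsets of $L_1$ are far from \eqref{eq:BC}. Dimension $O(n)$ suffices at constant distortion \cite{NR10}, and a result of Andoni, Naor, and Neiman gives $O(n/D)$ (see \cite{Naor18}). Dimension $O(\log n)$ suffices at distortion $O(\sqrt{\log n})$, because one can then pass through Hilbert space \cite{JL84,FLM77}. The Euclidean embedding needed for this is due to Rao \cite{Rao99} for planar metrics, and to Chang, Naor, and Ren \cite{CNR24} for subsets of $L_1$. Brinkman, Karagiozova, and Lee \cite{BKL07} proved that \eqref{eq:BC} is tight for series-parallel graphs.

For planar graphs, distortion $o(\sqrt{\log n})$ was not known in any dimension until recently. It has now been shown \cite{OAI26a} that all planar metrics embed into $L_1$ with distortion bounded by a universal constant. We determine how many dimensions are needed, for all but the smallest distortions.

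\begin{theorem}\label{thm:planar}
There is a constant $C$ such that, for $n\ge16$ and $D\ge C\log\log n$, every $n$-vertex planar metric has a $D$-embedding into $\ell_1^k$ with
$$
k\le C\,n^{C/D^2}\log n .
$$
\end{theorem}

We use \cite{OAI26a} only as a black box. Our contribution is the following theorem, which does not depend on it.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $r\ge3$, let $G=(V,E)$ be a connected graph on $n\ge16$ vertices with no $K_r$ minor, and let $f:V\to L_1$ be injective. For every $D\ge Cr^3\log(r\log n)$, there is a map $\Psi:V\to\ell_1^k$, with
$$
k\le C\,n^{Cr^6\log r/D^2}\log n,
$$
such that
\begin{align*}
\|\Psi(x)-\Psi(y)\|_1&\le\|f(x)-f(y)\|_1&&\text{for every edge }xy\in E,\\
\|\Psi(x)-\Psi(y)\|_1&\ge\|f(x)-f(y)\|_1/D&&\text{for all }x,y\in V.
\end{align*}
\end{theorem}

If $f$ is a $c$-embedding of $(V,d_G)$, then $\Psi$ is a $cD$-embedding. Taking $r=5$ and the map $f$ from \cite{OAI26a} gives Theorem~\ref{thm:planar}. Graphs of any fixed treewidth also embed into $L_1$ with bounded distortion \cite{OAI26b}, so Theorem~\ref{thm:planar} holds for them too, with $C$ depending on the treewidth. The conjecture of Gupta, Newman, Rabinovich, and Sinclair \cite{GNRS04} would extend it to every proper minor-closed family.

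\begin{corollary}\label{cor:tight}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] If $(\log n)^2\le k\le n^{1/(\log\log n)^2}$, the worst distortion of an $n$-vertex planar metric in $\ell_1^k$ is $\Theta(\sqrt{\log n/\log k})$.
\item[(b)] If $1+(\log\log n)^2/\log n\le p\le2$, the worst distortion of an $n$-vertex planar metric in $L_p$ is $\Theta(\sqrt{(p-1)\log n})$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} and Corollary~\ref{cor:tight} are proved in Section~\ref{sec:line}. Our argument does not reach $D=o(\log\log n)$, so it does not give the optimal exponent for fixed $D$. It also does not decide whether \eqref{eq:BC} is tight for all subsets of $L_1$.

\subsection{Notation}

Logarithms are natural unless a base is shown. A set $Q\subseteq V$ is \emph{connected} if it induces a connected subgraph of $G$.

Every finite $L_1$ metric is a positive combination of cut metrics \cite{DL97}. In the setting of Theorem~\ref{thm:main}, we may therefore regard $V$ as a subset of a finite cube $\{0,1\}^I$, with numbers $\mu_i>0$ such that
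$$
\|f(x)-f(y)\|_1=d(x,y):=\sum_{i\in I}\mu_i|x_i-y_i|.
$$
For a \emph{weight} $w\in(0,\infty)^I$ and points $z,z'\in[0,1]^I$, put
$$
d_w(z,z')=\sum_{i\in I}\mu_iw_i|z_i-z'_i|,
$$
and let $\diam_w$ denote diameter in $d_w$. For $x,y\in V$, define
\begin{align*}
\delta_w(x,y)&=\min\{\diam_w(Q):Q\text{ is connected and }x,y\in Q\},\\
B_w(x,t)&=\{y\in V:\delta_w(x,y)\le t\}.
\end{align*}
The union of two intersecting connected sets is connected, so $\delta_w$ is a metric. It satisfies $\delta_w\ge d_w$, and every ball $B_w(x,t)$ is connected.

\subsection{Proof outline and related work}

The coordinates of $\Psi$ are independent copies of a random function $\Phi:V\to\R$. The slope of $\Phi$ along an edge will be $O(1)$ in expectation and always $O(K)$, and every pair will be separated in expectation by $\Omega(\rho)$ times its distance. Then $O(K\log n)$ copies give distortion $O(1/\rho)$. The task is to achieve $\log K=O(1+\rho^2\log n)$.

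\medskip\noindent{\bf Multiplying slopes.}
We build $\Phi$ from coarse scales to fine ones. At each scale we add a perturbation with a random sign, whose slope is at most $O(\rho)$ times a running bound on the slope of $\Phi$. These bounds form positive martingales. Their means do not grow, and their entropy grows by $O(\rho^2)$ per scale. Section~\ref{sec:warmup} shows the mechanism on the diamond graphs, a case already covered by \cite{BKL07}.

\medskip\noindent{\bf Keeping the cuts.}
In a general graph, multiplying edge lengths by random factors can shrink distances badly, since shortest paths can avoid the edges that have grown. We therefore assign slopes to the \emph{cuts} $i\in I$, starting from the linear function $\sum_i\mu_ix_i$. On each small connected set, every perturbation is the restriction of a smooth function on $[0,1]^I$. At much finer scales it looks linear, so it only changes the weight $w$. The quantity $d_w(x,y)$ is linear in $w$, so its expectation is easy to track.

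\medskip\noindent{\bf Using the excluded minor.}
After reweighting, $d_w$ need not resemble a shortest-path metric on $G$. We still need smooth functions that separate points at a given scale. The main observation is that they exist for \emph{every} weight $w$. The distance $d_w(\cdot,v)$ to a vertex of the cube is an affine function. A bump made from this distance, restricted to the connected component of its center, is therefore locally smooth. To combine the bumps, we need a random partition that rarely cuts small connected sets. The method of Klein, Plotkin, and Rao \cite{KPR93} provides one for an arbitrary metric on $V$. This form of their theorem is essentially the one that Lee \cite{Lee17} developed for region intersection graphs.

\medskip\noindent{\bf Counting scales.}
The number of scales is not bounded in terms of $n$. We place a bump only where the number of nearby vertices doubles, so each vertex is affected by $O(\log n)$ scales. Charging scales to volume growth is the idea behind measured descent \cite{KLMN05}, and subtree sizes play a similar role in \cite{LMM11}.

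\section{Warm-up: Slopes on the diamond graphs}\label{sec:warmup}

This section is only an illustration and is not used later. Start with an edge of length $1$. Repeat the following $h$ times: replace every edge $uv$ by two paths $uav$ and $ubv$, with edges of half the length. The result is the diamond graph, which has $n=\Theta(4^h)$ vertices.

Fix $\rho\in(0,1)$, and let $\Phi$ equal $0$ and $1$ at the two original vertices. When $uv$ is replaced, choose an independent uniform sign $\e$ and set
$$
\Phi(a)=\Phi(u)+\tfrac{1+\rho\e}{2}(\Phi(v)-\Phi(u)),\qquad
\Phi(b)=\Phi(u)+\tfrac{1-\rho\e}{2}(\Phi(v)-\Phi(u)).
$$
The absolute slope $U$ of a final edge is a product of $h$ independent factors $1\pm\rho$. Hence
$$
\E\,U=1,\qquad \E[U\log U]\le\rho^2h,\qquad \E|\Phi(a)-\Phi(b)|=\rho\,d_G(a,b).
$$
Slopes larger than $\exp(O(1+\rho^2h))$ thus contribute little to $\E\,U$, and the process can be stopped at that level. With $\rho=1/D$, the level is $O(n^{O(1/D^2)})$.

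\section{Cuts and partitions}

From now on, $G$, $r$ and $f$ are as in Theorem~\ref{thm:main}. We fix the parameters
\begin{equation}\label{eq:param}
\alpha=640r^3,\qquad q=2+\log n,\qquad T=\lceil\log_2(4\alpha)\rceil\log_2n .
\end{equation}
Let $\Lambda$ be the least power of two with $\Lambda\ge1000\,\alpha qT$, and put $L=400\log_2\Lambda$. Note that $L=O(\log(r\log n))$.

\subsection{Random maps to the line}\label{sec:line}

The following key statement is proved in Section~\ref{sec:embedding}.

\begin{theorem}\label{thm:line}
Let $0<\rho\le1/(18L)$ and $K=\exp(10+810\rho^2T)$. There is a random function $\Phi:V\to\R$ such that:
\begin{enumerate}
\item[(a)] For every edge $xy$, we always have $|\Phi(x)-\Phi(y)|\le4K\,d(x,y)$, and $\E|\Phi(x)-\Phi(y)|\le2\,d(x,y)$.
\item[(b)] For all $x,y\in V$,
$$
\E\min\left\{|\Phi(x)-\Phi(y)|,\ \frac{\rho K}{4\alpha}\,d(x,y)\right\}\ge\frac{\rho}{128\alpha}\,d(x,y).
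$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=1024\alpha/D$. For a large enough constant $C$, the assumption on $D$ gives $\rho\le1/(18L)$. Let $k=\lceil600K\log n\rceil$, which has the required size by \eqref{eq:param}. Let $\Phi_1,\dots,\Phi_k$ be independent copies of $\Phi$, and put $\Psi=\frac1{4k}(\Phi_1,\dots,\Phi_k)$.

For an edge $xy$, the variables $|\Phi_l(x)-\Phi_l(y)|/(4Kd(x,y))$ lie in $[0,1]$ and have mean at most $1/(2K)$. By the Chernoff bound,
$$
\pr\big[\|\Psi(x)-\Psi(y)\|_1>d(x,y)\big]\le e^{-k/(6K)}.
$$
For a pair $x\ne y$, the minimum in (b), divided by $\rho Kd(x,y)/(4\alpha)$, lies in $[0,1]$ and has mean at least $1/(32K)$. By the Chernoff bound again,
$$
\pr\Big[\|\Psi(x)-\Psi(y)\|_1<\frac{\rho}{1024\alpha}\,d(x,y)\Big]\le e^{-k/(256K)}.
$$
Both probabilities are below $n^{-2}$, and there are fewer than $n^2$ events. With positive probability none of them occurs.
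\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound in (a) is Theorem~\ref{thm:planar}, with $D$ a large constant times $\sqrt{\log n/\log k}$.

For (b), take $f$ from \cite{OAI26a} and apply Theorem~\ref{thm:line} with $\rho=\min\{1/(18L),((p-1)T)^{-1/2}\}$. Then $K^{p-1}=O(1)$. On edges,
$$
\E|\Phi(x)-\Phi(y)|^p\le2(4K)^{p-1}d(x,y)^p=O(d(x,y)^p).
$$
For all pairs, the $L_p$ norm of $\Phi(x)-\Phi(y)$ is at least its $L_1$ norm, which is $\Omega(\rho\,d(x,y))$. So $\Phi$ is an $O(1/\rho)$-embedding into $L_p$.

For the lower bounds, Lee and Naor \cite{LN04} proved that the $h$-th diamond graph has distortion at least $\sqrt{1+(p-1)h}$ in $L_p$, for $1<p\le2$. This gives (b). It also gives (a), since the norms of $\ell_1^k$ and $\ell_p^k$ are within a factor $e$ of each other when $p=1+1/\log k$.
\end{proof}

\subsection{Partitions that preserve connected sets}

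We use two kinds of random partitions. The first is the partition of Calinescu, Karloff, and Rabani \cite{CKR04}, with the estimate of Mendel and Naor \cite[Lemma 3.1]{MN07}.

\begin{lemma}\label{lem:ckr}
Every finite metric space has, for each $\Delta>0$, a random partition into sets of diameter at most $\Delta$ with the following property. For every point $x$ and $0<t\le\Delta/8$, the closed ball $B(x,t)$ lies in a single part with probability at least
$$
\left(\frac{|B(x,\Delta/8)|}{|B(x,\Delta)|}\right)^{16t/\Delta}\ \ge\ 1-\frac{16t}{\Delta}\log\frac{|B(x,\Delta)|}{|B(x,\Delta/8)|}.
$$
\end{lemma}

The second is the only place where the excluded minor is used. Its proof follows \cite{KPR93,Lee17} and works for any metric on $V$.

\begin{lemma}\label{lem:kpr}
For every weight $w$ and $t>0$, there is a random partition of $V$ into connected sets of $d_w$-diameter at most $80r^3t$, such that each connected set $Q$ with $\diam_w(Q)\le t$ lies in a single part with probability at least $1/2$.
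\end{lemma}

\begin{proof}
Call a connected set of diameter at most $t$ a \emph{region}. Delete all edges $xy$ with $d_w(x,y)>t$. This does not change the regions. For a connected set $P$, let $\dist_P$ be the distance in the unweighted graph on $P$ that joins two vertices when they lie in a common region contained in $P$. Then $\dist_P$ is finite and $d_w\le t\cdot\dist_P$.

Put $m=2r$. Start with the connected components as pieces, and perform $r$ rounds. In each round, treat every piece $P$ as follows. Choose a root $o\in P$, define the \emph{level} $\lambda(u)=\dist_P(o,u)$, and choose $\theta\in\{0,\dots,m-1\}$ uniformly. Split $P$ according to $\lfloor(\lambda+\theta)/m\rfloor$, and then into connected components.

A region inside $P$ meets at most two consecutive levels, so it is cut in a given round with probability at most $1/m$. It survives all rounds with probability at least $1/2$.

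It remains to bound the diameter of a final piece $P_r$. Let $P_0\supseteq\dots\supseteq P_r$ be the successive pieces containing it. We claim that $P_r$ does not contain $r$ points at pairwise distance more than $40r^2t$. Given this, $P_r$ is covered by $r-1$ balls of radius $40r^2t$. Since it is connected by edges of length at most $t$, its diameter is at most $(r-1)(80r^2+1)t\le80r^3t$.

Suppose that $x_1,\dots,x_r\in P_r$ have pairwise distances more than $40r^2t=20rmt$. For $j=r,r-1,\dots,0$, we construct disjoint connected sets $A_1,\dots,A_r,H_{j+1},\dots,H_r\subseteq P_j$ and vertices $y_i\in A_i$ such that:
\begin{enumerate}
\item[(i)] every $A_i$ is joined by an edge to every $H_l$;
\item[(ii)] $A_i$ lies within $d_w$-distance $5m(r-j)t$ of $x_i$;
\item[(iii)] $\dist_{P_j}(y_i,H_l)>m$ for all $i$ and $l$.
\end{enumerate}
At $j=0$ these sets form a $K_{r,r}$ minor. This contains a $K_r$ minor, a contradiction.

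For $j=r$, take $A_i=\{x_i\}$ and $y_i=x_i$. To pass from $j$ to $j-1$, let $\lambda$ be the level function on $P_{j-1}$. The set $P_j$ is a component of $\{a\le\lambda<a+m\}$ for some integer $a$. By (ii),
$$
10rmt<d_w(y_1,y_2)\le2(a+m)t,
$$
so $a>4m$.

A vertex at level $\ell\ge1$ shares a region of $P_{j-1}$ with a vertex at level $\ell-1$, and that region meets only these two levels. Walk inside it until the level first drops, and repeat. This gives a \emph{descending path} to the root. Its segment at each level, together with the next vertex, is a region. In particular, $H_j=\{\lambda\le a-4m\}$ is connected.

Let $\gamma_i$ be a descending path from $y_i$, stopped just before it enters $H_j$. It lies within distance $5mt$ of $y_i$. The part of $\gamma_i$ at levels $a$ and above is contained in $P_j$, and is within $\dist_{P_j}$-distance $m$ of $y_i$. By (iii), this part avoids $H_{j+1},\dots,H_r$. The rest of $\gamma_i$ is outside $P_j$, so it avoids them too.

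Replace $A_i$ by $A_i\cup\gamma_i$. Then (i) and (ii) hold, and (ii) keeps the sets $A_i$ disjoint from each other. The set $H_j$ is disjoint from all the others, by comparing levels. Finally, move $y_i$ to a vertex of $\gamma_i$ at level $a-2m$. This level differs by at least $2m$ from every level in $P_j\cup H_j$, which gives (iii).
\end{proof}

\section{A single scale}

We now construct the perturbation for one scale $s$. It is supported in a prescribed set $X$, which will later be a cluster.

\begin{lemma}\label{lem:scale}
For every weight $w$, set $X\subseteq V$ and scale $s>0$, there are a random function $g:V\to[0,s]$ and random $C^1$ functions $F_Q:[0,1]^I\to\R$, one for each connected set $Q$ with $\diam_w(Q)\le s$, such that:
\begin{enumerate}
\item[(a)] $g=F_Q$ on $Q$. Moreover, for all $i\in I$ and $z,z'\in[0,1]^I$,
$$
|\partial_iF_Q(z)|\le9\mu_iw_i,\qquad
|\partial_iF_Q(z)-\partial_iF_Q(z')|\le200q\,\mu_iw_i\,\frac{d_w(z,z')}{s}.
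$$
\item[(b)] $F_Q\equiv0$ unless $Q\subseteq X$ and every $c\in Q$ satisfies
$$
|B_w(c,4\alpha s)\cap X|\ge2\,|B_w(c,s)\cap X|.
$$
\item[(c)] If $\alpha s<\delta_w(x,y)\le2\alpha s$ and $B_w(x,3\alpha s)\subseteq X$, then $\pr\big[|g(x)-g(y)|=s\big]\ge1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V$, let $\Gamma_v$ be the component containing $v$ of the subgraph induced by $\{u:d_w(u,v)<2s\}$. It has diameter at most $4s$, so $\Gamma_v\subseteq B_w(v,4s)$. Call $v$ \emph{eligible} if
$$
\Gamma_v\subseteq X\qquad\text{and}\qquad|B_w(v,3\alpha s)\cap X|\ge2\,|B_w(v,5s)\cap X|.
$$
Sample the partition of Lemma~\ref{lem:kpr} with $t=8s$. Its parts are connected and have diameter at most $\alpha s$. Select each part independently with probability $1/2$, and let $Z$ be the set of eligible vertices in the selected parts.

Since $v\in\{0,1\}^I$, the function $\ell_v(z)=d_w(z,v)$ is affine on $[0,1]^I$, with $\partial_i\ell_v=\pm\mu_iw_i$. Put $\beta_v=\max\{0,1-\ell_v/s\}$. Let $\sigma$ equal $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, with $\sigma(t)=3(2t-1)^2-2(2t-1)^3$ in between. Then $|\sigma'|\le3$, and $\sigma'$ is $24$-Lipschitz. Define
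$$
g(x)=s\,\sigma\bigg(\Big(\sum_{v\in Z:\,x\in\Gamma_v}\beta_v(x)^q\Big)^{1/q}\bigg),\qquad
F_Q(z)=s\,\sigma\bigg(\Big(\sum_{v\in Z:\,Q\subseteq\Gamma_v}\beta_v(z)^q\Big)^{1/q}\bigg).
$$

\medskip\noindent{\bf Proof of (a).}
Suppose that $x\in Q\cap\Gamma_v$ and $\beta_v(x)>0$. Then every point of $Q$ is at distance less than $2s$ from $v$. As $Q$ is connected, $Q\subseteq\Gamma_v$. So the two sums have the same nonzero terms at $x$, and $g=F_Q$ on $Q$.

Write $F_Q=s\,\sigma(N)$, where $N$ is the $\ell_q$ norm above, and put $\theta_v=(\beta_v/N)^{q-1}$. The gradient of $F_Q$ vanishes where $N\le1/2$. Elsewhere,
$$
\partial_iF_Q=-\sigma'(N)\sum_v\theta_v\,\partial_i\ell_v.
$$
H\"older's inequality gives
$$
\sum_v\theta_v\le n^{1/q}\le e,\qquad\sum_v(\beta_v/N)^{q-2}\le n^{2/q}\le e^2.
$$
Hence $|\partial_iF_Q|\le3e\mu_iw_i\le9\mu_iw_i$.

Now traverse the segment from $z$ to $z'$ in unit time, and put $\kappa=d_w(z,z')/s$. Almost everywhere on $\{N\ge1/2\}$ we have $|\dot\beta_v|\le\kappa$, $|\dot N|\le e\kappa$, and
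$$
\sum_v|\dot\theta_v|\le\frac{q-1}{N}\Big(\kappa\sum_v(\beta_v/N)^{q-2}+|\dot N|\sum_v\theta_v\Big)\le4e^2(q-1)\kappa.
$$
The derivative of $\partial_iF_Q$ along the segment therefore has absolute value at most
$$
\big(24e^2+12e^2(q-1)\big)\kappa\,\mu_iw_i\le200q\,\kappa\,\mu_iw_i.
$$

\medskip\noindent{\bf Proof of (b).}
If $F_Q\not\equiv0$, then $Q\subseteq\Gamma_v\subseteq X$ for some eligible $v$. For $c\in Q$ we have $\delta_w(c,v)\le4s$. Thus $B_w(c,s)\subseteq B_w(v,5s)$ and $B_w(v,3\alpha s)\subseteq B_w(c,4\alpha s)$, and (b) follows from the eligibility of $v$.

\medskip\noindent{\bf Proof of (c).}
The balls $B_w(x,5s)$ and $B_w(y,5s)$ are disjoint and contained in $X$. Write $\{u,u'\}=\{x,y\}$, where the ball around $u$ has no more vertices than the other. Both balls lie in $B_w(u,3\alpha s)$, so $u$ is eligible.

The union of all sets $\Gamma_v$ containing $u'$ is connected and has diameter at most $8s$. With probability at least $1/2$, it lies in a single part. The vertex $u$ is in a different part, because $\delta_w(u,u')>\alpha s$. With conditional probability $1/4$, the part of $u$ is selected and the part of $u'$ is not. In that case $u\in Z$, so $g(u)=s$. The sum defining $g(u')$ is empty, so $g(u')=0$.
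\end{proof}

We record two consequences for an edge $xy\in E$:
\begin{gather}
|g(x)-g(y)|\le9\,d_w(x,y),\label{eq:lip}\\
g(x)=0\quad\text{if $y\notin X$ and $d_w(x,y)\le s$.}\label{eq:vanish}
\end{gather}
When $d_w(x,y)\le s$, both follow by taking $Q=\{x,y\}$. Otherwise, \eqref{eq:lip} holds because $0\le g\le s$.

\section{The embedding}\label{sec:embedding}

This section proves Theorem~\ref{thm:line}. Fix $\rho$ and $K$ as in its statement.

\subsection{The construction}

Let $R_0$ be a power of two with $R_0\ge\Lambda^2\max_{x,y}d(x,y)$. Choose an integer $J$ so large that
\begin{equation}\label{eq:J}
2^{-J-1}\min_{x\ne y}d(x,y)>\Lambda^{2-200(J+1)}R_0.
\end{equation}
We construct radii $R_0>\dots>R_{J+1}$ and nested partitions $\mathcal P_0,\dots,\mathcal P_{J+1}$ of $V$ into connected \emph{clusters}. Clusters at different levels are regarded as distinct, even if they are equal as sets.

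Each cluster $X$ carries a \emph{slope} $U^X\in(0,2K)^I$, and a weight $W^X$ given by
$$
W_i^X=\min\{U_i^X,\ 2K-U_i^X\}.
$$
The weight equals the slope up to the value $K$. Beyond that it decreases, which will keep the slope below $2K$. We maintain the invariant
\begin{equation}\label{eq:diam}
\diam_{W^X}(X)\le R_j\qquad(X\in\mathcal P_j).
\end{equation}

Initially, $\mathcal P_0=\{V\}$ and $U^V=(1,\dots,1)$. For $j=0,\dots,J$, perform the following steps, each with fresh independent randomness.
\begin{enumerate}
\item Choose $m_j\in\{201,\dots,400\}$ uniformly, and put $R_{j+1}=\Lambda^{-m_j}R_j$. Let $\mathcal S_j$ be the set of powers of two in $[\Lambda R_{j+1},\,R_j/\Lambda^2]$. Then $|\mathcal S_j|\le L$.

\item For each $X\in\mathcal P_j$, apply Lemma~\ref{lem:ckr} with $\Delta=R_{j+1}/2$ to the restriction of $\delta_{W^X}$ to $X$. The connected components of the parts are the \emph{children} of $X$. Together they form $\mathcal P_{j+1}$. Fix a vertex $c_Y$ in each child $Y$.

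\item For each $X\in\mathcal P_j$ and $s\in\mathcal S_j$, apply Lemma~\ref{lem:scale} to $(W^X,X,s)$. This gives a function $g_{X,s}$, and a function $F_{Y,s}$ for each child $Y$ of $X$.

\item Choose independent uniform signs $\e_{X,s}$. For each child $Y$ of $X$, set
\begin{equation}\label{eq:update}
U_i^Y=U_i^X+\frac{\rho}{\mu_i}\sum_{s\in\mathcal S_j}\e_{X,s}\,\partial_iF_{Y,s}(c_Y).
\end{equation}
\end{enumerate}

By Lemma~\ref{lem:scale}(a), $|U_i^Y-U_i^X|\le9\rho LW_i^X\le W_i^X/2$. It follows that $U^Y\in(0,2K)^I$, and that
\begin{equation}\label{eq:ratio}
\tfrac12W^X\le W^Y\le2W^X,\qquad U^Y\ge\tfrac12U^X,
\end{equation}
in every coordinate. In particular, \eqref{eq:diam} is preserved. By \eqref{eq:J}, the clusters of $\mathcal P_{J+1}$ are singletons.

Let $X_j(x)$ be the cluster of $\mathcal P_j$ containing $x$. The random function is
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{i\in I}\mu_ix_i+\rho\sum_{j=0}^J\ \sum_{s\in\mathcal S_j}\e_{X_j(x),s}\ g_{X_j(x),s}(x).
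\end{equation}
The scales in this sum are distinct powers of two, and they decrease from one level to the next.

\subsection{Properties of the slopes}

Fix $x\in V$, and abbreviate $X_j=X_j(x)$, $U_j=U^{X_j}$ and $W_j=W^{X_j}$. Write $d_j$, $\delta_j$ and $B_j$ for $d_w$, $\delta_w$ and $B_w$ with $w=W_j$.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by all choices at levels less than $j$. Let $\mathcal G_j$ also include Steps 1--3 at level $j$, and put $\mathcal G_{J+1}=\mathcal F_{J+1}$. The vector $U_j$ is $\mathcal F_j$-measurable. By \eqref{eq:update}, each coordinate $(U_{j,i})_{j\le J+1}$ is a positive $(\mathcal G_j)$-martingale with mean $1$. All stopping times below refer to $(\mathcal G_j)$.

We use the following observation several times. Suppose that $(M_j)$ is a nonnegative $(\mathcal G_j)$-martingale, that each $a_j\ge0$ is $\mathcal G_j$-measurable, and that $\sum_ja_j\le a$ always. Then
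\begin{equation}\label{eq:charge}
\E\sum_ja_jM_j=\E\Big[M_{J+1}\sum_ja_j\Big]\le a\,\E M_0 .
\end{equation}

Call a scale $s\in\mathcal S_j$ \emph{active} if $F_{X_{j+1},s}\not\equiv0$. The number $n_j$ of active scales at level $j$ is $\mathcal G_j$-measurable.

\begin{lemma}\label{lem:count}
We always have $\sum_{j=0}^Jn_j\le T$.
\end{lemma}

\begin{proof}
Put $h(t)=|B_j(c_{X_{j+1}},t)\cap X_j|$. This function is nondecreasing and at most $|X_j|$. The child $X_{j+1}$ is connected and has $d_j$-diameter at most $R_{j+1}/2$, so $h(s)\ge|X_{j+1}|$ for all $s\in\mathcal S_j$. By Lemma~\ref{lem:scale}(b), $h(4\alpha s)\ge2h(s)$ whenever $s$ is active.

Group the scales by the residue of $\log_2s$ modulo $\lceil\log_2(4\alpha)\rceil$. In each group, $h$ at least doubles after every active scale, so there are at most $\log_2(|X_j|/|X_{j+1}|)$ active scales. Summing over the groups and over $j$ gives the lemma.
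\end{proof}

\begin{lemma}\label{lem:entropy}
For every stopping time $\tau\le J+1$ and every $i\in I$,
$$
\E\big[U_{\tau,i}\,\1_{\{U_{\tau,i}>K\}}\big]\le\frac1{10}.
$$
\end{lemma}

\begin{proof}
Let $\varphi(u)=u\log u$. Since $\varphi''(u)=1/u$, for $u'\ge u/2$ we have
$$
\varphi(u')\le\varphi(u)+\varphi'(u)(u'-u)+\frac{(u'-u)^2}{u}.
$$
Given $\mathcal G_j$, the increment $U_{j+1,i}-U_{j,i}$ has mean zero and variance at most $81\rho^2n_jU_{j,i}^2$. By \eqref{eq:ratio}, \eqref{eq:charge} and Lemma~\ref{lem:count},
$$
\E\,\varphi(U_{\tau,i})\le81\rho^2\,\E\sum_jn_jU_{j,i}\le81\rho^2T.
$$
As $\varphi\ge-1$, the expectation in the lemma is at most $(81\rho^2T+1)/\log K=1/10$.
\end{proof}

\subsection{The probabilistic analysis}

Fix a second vertex $y\ne x$, and put
$$
M_j=\sum_{i\in I}\mu_iU_{j,i}|x_i-y_i|.
$$
This is a martingale with $M_0=d(x,y)$, and
\begin{equation}\label{eq:M}
d_j(x,y)\le M_j\le2K\,d(x,y).
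\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:line}(a)]
Suppose that $xy\in E$. Let $\tau$ be the first $j$ with $y\notin X_{j+1}$. It is a stopping time, and $\tau\le J$. We divide the levels in \eqref{eq:Phi} into three ranges.

\medskip\noindent{\bf Levels $j<\tau$.}
Both vertices lie in the child $Y=X_{j+1}$. The whole segment from $x$ to $y$ is within $d_j$-distance $R_{j+1}/2$ of $c_Y$, and every $s\in\mathcal S_j$ is at least $\Lambda R_{j+1}$. Lemma~\ref{lem:scale}(a) gives
$$
\Big|g_{X_j,s}(x)-g_{X_j,s}(y)-\sum_i\partial_iF_{Y,s}(c_Y)(x_i-y_i)\Big|\le\frac{100q}{\Lambda}\,d_j(x,y).
$$
The left side is zero unless $s$ is active. By \eqref{eq:update}, these levels and the linear term of \eqref{eq:Phi} together contribute $\sum_i\mu_iU_{\tau,i}(x_i-y_i)$ to $\Phi(x)-\Phi(y)$, up to an error of at most $\frac{100q}{\Lambda}\sum_jn_jM_j$. The main term has absolute value at most $M_\tau$.

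\medskip\noindent{\bf Level $j=\tau$.}
The two vertices still share the cluster $X_\tau$. By \eqref{eq:lip}, this level contributes at most $9\rho L\,d_\tau(x,y)\le M_\tau/2$.

\medskip\noindent{\bf Levels $j>\tau$.}
Now $y\notin X_j$. By \eqref{eq:vanish}, $g_{X_j,s}(x)=0$ unless $s<d_j(x,y)$. Let $\tau'$ be the first $j>\tau$ for which some $s\in\mathcal S_j$ satisfies this inequality, with $\tau'=J+1$ if there is none. This is a stopping time. Every nonzero term at $x$ then has a scale $s<d_{\tau'}(x,y)$ and absolute value at most $\rho s$. These terms sum to at most $2\rho M_{\tau'}$ in absolute value.

In the same way, the terms at $y$ sum to at most $2\rho\widetilde M_{\tilde\tau}$. Here the martingale $\widetilde M$ and the stopping time $\tilde\tau$ are defined using the clusters of $y$.

\medskip
Altogether,
$$
|\Phi(x)-\Phi(y)|\le\frac32M_\tau+2\rho M_{\tau'}+2\rho\widetilde M_{\tilde\tau}+\frac{100q}{\Lambda}\sum_jn_jM_j.
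$$
We have $\frac32+4\rho+100qT/\Lambda\le2$. Optional stopping, \eqref{eq:charge} and Lemma~\ref{lem:count} bound the expectation by $2d(x,y)$. By \eqref{eq:M}, the right side is always at most $4Kd(x,y)$.
\end{proof}

For the lower bound, let $x\ne y$ be arbitrary. We now define $\tau$ to be the first $j$ with
$$
\delta_j(x,y)\ge\Lambda^2R_{j+1}.
$$
This is a stopping time, and $\tau\le J$ by \eqref{eq:J} and \eqref{eq:ratio}. Let $\mathcal E$ be the event that
\begin{equation}\label{eq:good}
\delta_\tau(x,y)\le R_\tau/\Lambda^2\qquad\text{and}\qquad B_\tau\big(x,R_\tau/(2\Lambda)\big)\subseteq X_\tau .
\end{equation}
The event $\mathcal E\cap\{\tau=j\}$ is determined by $\mathcal F_j$ and $m_j$. The next lemma says that $\mathcal E$ carries a constant fraction of the distance between $x$ and $y$.

\begin{lemma}\label{lem:good}
$\E\big[d_\tau(x,y)\,\1_{\mathcal E}\big]\ge d(x,y)/2$.
\end{lemma}

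\begin{proof}
For $j<J$, define two events in $\mathcal G_j$:
\begin{align*}
\mathsf{Gap}_j&:\quad R_{j+1}/(2\Lambda^2)<\delta_j(x,y)<\Lambda^2R_{j+1},\\
\mathsf{Cut}_j&:\quad\text{the partition of $X_j$ from Lemma~\ref{lem:ckr} splits }B_j(x,R_{j+1}/\Lambda)\cap X_j.
\end{align*}

We first show that $\mathcal E$ holds if none of these events occurs with $j<\tau$. Both conditions in \eqref{eq:good} hold when $\tau=0$. If $\tau\ge1$ and the first condition fails, then $\mathsf{Gap}_{\tau-1}$ occurs, by \eqref{eq:ratio} and the minimality of $\tau$.

The second condition follows by induction on $j$. Suppose that $B_j(x,R_j/(2\Lambda))\subseteq X_j$ and that $\mathsf{Cut}_j$ does not occur. Then $B_j(x,R_{j+1}/\Lambda)$ is a connected subset of one part of $X_j$, so it lies in $X_{j+1}$. By \eqref{eq:ratio}, it contains $B_{j+1}(x,R_{j+1}/(2\Lambda))$.

Next we bound the conditional probabilities of the two events. Given $\mathcal F_j$, at most five values of $m_j$ lead to $\mathsf{Gap}_j$. None does unless
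$$
\Lambda^{-403}<\delta_j(x,y)/R_j<\Lambda^{-199}.
$$
This ratio grows by a factor of at least $\Lambda^{201}/2$ at each level, so it lies in this interval for at most two values of $j$. Hence we always have
$$
\sum_{j<J}\pr[\mathsf{Gap}_j\mid\mathcal F_j]\le\frac{2\cdot5}{200}=\frac1{20}.
$$

By \eqref{eq:diam} and \eqref{eq:ratio}, the connected set $X_{j+2}$ has $d_j$-diameter at most $4R_{j+2}$. It is therefore contained in $B_j(x,R_{j+1}/16)$. By Lemma~\ref{lem:ckr}, we always have
$$
\sum_{j<J}\pr[\mathsf{Cut}_j\mid\mathcal F_j,m_j]\le\frac{32}{\Lambda}\sum_{j<J}\log\frac{|X_j|}{|X_{j+2}|}\le\frac{64\log n}{\Lambda}\le\frac1{20}.
$$

The event $(\mathsf{Gap}_j\cup\mathsf{Cut}_j)\cap\{j<\tau\}$ belongs to $\mathcal G_j$, and $M_j$ is $\mathcal F_j$-measurable. Optional stopping and \eqref{eq:charge} now give
\begin{align*}
\E\big[M_\tau\1_{\mathcal E^c}\big]
&\le\sum_{j<J}\E\big[M_j\,(\1_{\mathsf{Gap}_j}+\1_{\mathsf{Cut}_j})\big]\\
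&=\E\sum_{j<J}M_j\big(\pr[\mathsf{Gap}_j\mid\mathcal F_j]+\pr[\mathsf{Cut}_j\mid\mathcal F_j,m_j]\big)\le\frac{d(x,y)}{10}.
\end{align*}
Finally, $W_{\tau,i}=U_{\tau,i}$ whenever $U_{\tau,i}\le K$. So Lemma~\ref{lem:entropy} gives $\E[M_\tau-d_\tau(x,y)]\le d(x,y)/10$. Since $\E M_\tau=d(x,y)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}(b)]
Condition on $\mathcal F_j$ and $m_j$, and suppose that $\tau=j$ and $\mathcal E$ holds. Let $s$ be the power of two with $\alpha s<\delta_j(x,y)\le2\alpha s$. By the definition of $\tau$ and by \eqref{eq:good},
$$
\Lambda R_{j+1}\le s\le R_j/\Lambda^2\qquad\text{and}\qquad3\alpha s\le R_j/(2\Lambda).
$$
Thus $s\in\mathcal S_j$, and $y\in B_j(x,3\alpha s)\subseteq X_j$. By Lemma~\ref{lem:scale}(c), with probability at least $1/8$,
$$
|g_{X_j,s}(x)-g_{X_j,s}(y)|=s.
$$

Suppose that this happens, and fix all choices at level $j$ except $\e_{X_j,s}$. For at least one value of this sign, the linear term and levels $0,\dots,j$ of \eqref{eq:Phi} contribute at least $\rho s$ in absolute value to $\Phi(x)-\Phi(y)$. The later levels always contribute at most $4\rho R_{j+1}/\Lambda^2\le\rho s/2$. So with conditional probability at least $1/16$,
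$$
|\Phi(x)-\Phi(y)|\ge\frac{\rho s}{2}\ge\frac{\rho}{4\alpha}\,\delta_j(x,y)\ge\frac{\rho}{4\alpha}\,d_j(x,y).
$$
All weights are at most $K$, so $d_j(x,y)\le Kd(x,y)$. Summing over $j$ and applying Lemma~\ref{lem:good},
$$
\E\min\left\{|\Phi(x)-\Phi(y)|,\ \frac{\rho K}{4\alpha}\,d(x,y)\right\}
\ge\frac{\rho}{64\alpha}\,\E\big[d_\tau(x,y)\,\1_{\mathcal E}\big]
\ge\frac{\rho}{128\alpha}\,d(x,y).
$$
This proves Theorem~\ref{thm:line}.
\end{proof}

\end{document}
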